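\documentclass[a4paper,12pt,oneside]{article}
\usepackage[english]{babel}
\usepackage{amsthm,amssymb,amsmath,mathrsfs,hyperref}
\title{\LARGE\textbf{The Dimension of the Devil's Staircase for Circle Maps and Cherry Flows}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\newtheorem{lemma}[equation]{Lemma}
\def\HD{{\mathrm{dim_H}}}
\def\PD{{\mathrm{dim_P}}}
\def\dist{{\mathrm{dist}}}
\def\K{{\mathscr K}}
\newcommand{\ul}[1]{\underline{#1}}

\begin{document}
\maketitle

\begin{abstract}
For an increasing family of circle maps with a flat interval, we compute the Hausdorff dimension of the set of parameters with irrational rotation number in the whole phase of degenerate geometry. It is an explicit rational function of the two critical exponents. For Cherry flows with eigenvalue ratio $\ell\in(1,2]$ it equals $(\ell-1)/(\ell+1)$. For the endpoints of the rotation interval in the Arnold family above the critical line it equals $1/5$. The dimension reaches $1/3$ at the transition to bounded geometry and has a corner there, beyond which it exceeds $1/3$ by an exponentially small amount. We also find the sharp upper bound for the dimension of the non-wandering set over all irrational rotation numbers in the degenerate phase, and the order at which this dimension vanishes at the transition for bounded type.
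\end{abstract}

\section{Introduction}
\subsection{Circle Maps with a Flat Interval}\label{class}

Let $f$ be a continuous, weakly order preserving circle map of degree one which is constant on an open arc $U$. Identify $\mathbb S^1\setminus U$ with $[0,L]$. We write $f\in\mathscr L$ if $f$ is $C^3$ on $(0,L)$ and there are \emph{critical exponents} $\ell_l,\ell_r\geq1$, not both equal to $1$, and a constant $\Lambda$ such that:
\begin{enumerate}
\item $Df(x)=x^{\ell_r-1}(L-x)^{\ell_l-1}e^{\eta(x)}$ with $|\eta|,|\eta'|\leq\Lambda$.
\item The Schwarzian derivative satisfies
\[
Sf(x)\leq\Lambda-\frac1\Lambda\left(\frac{\ell_r-1}{x^2}+\frac{\ell_l-1}{(L-x)^2}\right).
\]
\end{enumerate}
These conditions hold when $Df>0$ on $(0,L)$ and, at each end of $U$, the map is a power in $C^3$ coordinates. We take $\Lambda$ large enough to bound also $1/L$, $1/(1-L)$, both exponents, and $1/(\ell_\ast-1)$ for each exponent $\ell_\ast>1$.

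Let $\ell$ be the larger exponent and $\ell'$ the smaller one. Our results are expressed through
\[
\chi=\frac1\ell+\frac1{\ell'}-1,\qquad b=\frac{\ell}{\ell'(\ell-1)}=1+\frac{\chi}{1-1/\ell}.
\]
In the symmetric case $b=1/(\ell-1)$, and $\chi\geq0$ means $\ell\leq2$.

\subsection{Rotation Number and Combinatorics}

When the rotation number $\rho(f)$ is irrational, we denote its partial quotients by $a_1,a_2,\dots$ and its convergents by $p_n/q_n$, so that $q_{n+1}=a_{n+1}q_n+q_{n-1}$. The non-wandering set is then the Cantor set
\[
\Omega=\mathbb S^1\setminus\bigcup_{i\geq0}f^{-i}(U).
\]

An \emph{increasing family} consists of maps $f_t\in\mathscr L$, with $t$ in an open interval, which have the same exponents and the same $\Lambda$, and whose lifts satisfy
\[
\Lambda^{-1}(t'-t)\leq f_{t'}(x)-f_t(x)\leq\Lambda(t'-t)\qquad(t<t').
\]
The main example is $f_t=f+t$. The function $\rho(t)=\rho(f_t)$ is continuous and non-decreasing. Its graph is known as the devil's staircase. The interval $\rho^{-1}(p/q)$ is the \emph{step} of $p/q$, and we put
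\[
\K=\{t:\rho(t)\notin\mathbb Q\}.
\]
We always assume that $\K$ is not empty.

\subsection{Discussion of the Results}

For diffeomorphisms the set $\K$ has positive measure \cite{He}. For critical circle maps its dimension lies in $[1/3,1)$ \cite{GS} and is numerically close to $0.87$ \cite{JBB}. For flat interval maps whose derivative does not vanish at the ends of $U$, Boyd \cite{Boyd} and Veerman \cite{Ve} obtained dimension zero. For the endpoints of rotation intervals, which lead to the exponents $(2,1)$, \'Swi\c atek \cite{S2} proved that $\K$ has measure zero. We know of no earlier computation of $\HD(\K)$ in the presence of a critical point.

In the phase space, the passage from degenerate to bounded geometry at $\ell=\ell'=2$ was discovered in \cite{GJ}. Palmisano \cite{P1} deduced that, for rotation numbers of bounded type, $\HD(\Omega)$ is zero when $1<\ell\leq2$ and positive when $\ell>2$. The scalings for unbounded type are studied in \cite{P2}, and those for unequal exponents in \cite{VT,Gr,PT,Ta}.

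These results suggest that degenerate geometry forces dimension zero. We show that it does not, either in the parameter space or in the phase space.

\subsection{Statement of Results}

Throughout, $c$ and $C$ denote positive constants which depend only on $\Lambda$.

\begin{theo}\label{par}
Let $(f_t)$ be an increasing family.
\begin{enumerate}
\item If $\chi\geq0$, then
\[
\HD(\K)=\frac1{1+2b},
\]
while the packing dimension $\PD(\K)$ equals $1/3$.
\item If $\chi<0$, then $\frac13<\HD(\K)\leq\frac13+Ce^{-c/|\chi|}$.
\end{enumerate}
\end{theo}

For example, take $Df$ proportional to $(x(L-x))^{\ell-1}$ and $f_t=f+t$. As a function of $\ell$, the dimension is $(\ell-1)/(\ell+1)$ on $(1,2]$. It arrives at $\ell=2$ with slope $2/9$ and leaves with a horizontal tangency of infinite order. We do not determine its exact value for $\chi<0$.

\begin{theo}\label{pha}
Let $f\in\mathscr L$ have irrational rotation number.
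\begin{enumerate}
\item If $\chi\geq0$, then
\[
\HD(\Omega)\leq\frac1{1+b},
\]
with equality for a dense set of rotation numbers which depends only on the exponents. If moreover $\liminf n^{-2}\log q_n=0$, which is true for almost every rotation number, then $\HD(\Omega)=0$.
\item If $\chi<0$, then $0<\HD(\Omega)\leq\frac12+Ce^{-c/|\chi|}$, and $\HD(\Omega)>\frac12$ for a dense set of rotation numbers. If all $a_n\leq A$, then
\[
\frac{c}{A}\,|\chi|\leq\HD(\Omega)\leq CA\,|\chi|.
\]
\end{enumerate}
\end{theo}

The two main applications follow. The terminology is recalled in Section \ref{appl}.

\begin{theo}\label{cherry}
Let $(X_t)$ be a twist family of a Cherry field whose saddle has eigenvalues $\lambda_1>0>\lambda_2$. If $\lambda_1<|\lambda_2|\leq2\lambda_1$, the set of $t$ for which $X_t$ has a quasi-minimal set has Hausdorff dimension
\[
\frac{|\lambda_2|-\lambda_1}{|\lambda_2|+\lambda_1},
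\]
and the largest Hausdorff dimension of these quasi-minimal sets is $2-\lambda_1/|\lambda_2|$. If $|\lambda_2|>2\lambda_1$, the set of parameters has dimension greater than $1/3$, and some of the quasi-minimal sets have dimension greater than $3/2$.
\end{theo}

\begin{theo}\label{arnold}
Fix $\kappa>1$. The set of $t$ for which the rotation interval of
\[
x\mapsto x+t+\frac{\kappa}{2\pi}\sin2\pi x
\]
has an irrational endpoint has Hausdorff dimension $1/5$ and packing dimension $1/3$.
\end{theo}

The number $b$ appears for the following reason. A large partial quotient corresponds to a slow passage near a saddle-node. Such a passage creates many intervals of polynomially small size, which favours positive dimension. It also multiplies the logarithm of the scale at the critical value by a factor which is asymptotically at least $b$. To keep up with this loss, the logarithms of successive large partial quotients have to grow at the rate $b$. The count which results is of the kind made by \L uczak \cite{Lu} for continued fractions, and Section \ref{dim} adapts his idea. The use of saddle-node scalings to estimate $\HD(\K)$ comes from \cite{GS}.

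\section{Technical Tools}
\subsection{Basic Notations}

Fix $f\in\mathscr L$ with irrational rotation number. As in \cite{GJ,P1}, $\ul i$ stands for $f^i(U)$. The intervals $\ul{-i}$, $i\geq0$, are called \emph{holes}.

The side of $U$ on which the point $\ul{q_n}$ lies is called \emph{side} $n$. It depends only on the parity of $n$, and $\ell_n$ denotes the exponent there. A point on a given side is identified with its distance from $U$. Moving away from $U$ on side $n$, one meets $\ul{-q_{n+1}}$, $\ul{q_n}$ and $\ul{-q_{n-1}}$ in this order. Let $G_n$ be the interval between $U$ and $\ul{-q_n}$, and put
\[
P_n=\dist(\ul{q_n},U),\qquad D_n=|G_n|,\qquad\alpha_n=\frac{D_n}{D_n+|\ul{-q_n}|}.
\]
Thus $D_{n+1}<P_n<D_{n-1}$. We also need the logarithmic scales
\[
u_n=\ell_n\log\frac1{P_n},\qquad d_n=\ell_{n-1}\log\frac1{D_n},\qquad T_n=\log\frac{D_{n-1}}{P_n}.
\]

We write $x\lesssim y$ for $x\leq Cy$, and $x\asymp y$ for $x\lesssim y\lesssim x$. \emph{Every estimate which involves $n$ is asserted for $n\geq n_0(f)$.} No uniformity of $n_0$ will be needed.

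\subsection{Distortion}

Let $M$ be an interval disjoint from $U$ and let $R$ be adjacent to it. The formula for $Df$ shows that
\begin{equation}\label{doub}
|R|\leq|M|\quad\Longrightarrow\quad\frac{|f(R)|}{|f(M)|}\lesssim\frac{|R|}{|M|}.
\end{equation}
If an interval $T$ is divided into consecutive intervals $R',M,R$, set
\[
\mathbf{Cr}(T,M)=\frac{|R'|}{|R'|+|M|}\cdot\frac{|R|}{|R|+|M|}.
\]

\begin{fact}[\cite{S1,GJ}, {\cite[Chapter IV]{MS}}]\label{koebe}
Suppose that no point lies in more than ten of the intervals $f^i(T)$, $0\leq i<k$.
\begin{enumerate}
\item \emph{(Cross-ratio inequality.)} If $f^i(M)\cap U=\emptyset$ for $0\leq i<k$, then $\mathbf{Cr}(f^kT,f^kM)\lesssim\mathbf{Cr}(T,M)$.
\item \emph{(Koebe principle.)} If $f^k$ is a diffeomorphism on the interior of $T$ and $|f^k(R')|,|f^k(R)|\gtrsim|f^k(M)|$, then $f^k$ has distortion at most $C$ on $M$.
\end{enumerate}
\end{fact}

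The usual proofs apply to our class. Indeed, since $Sf\leq\Lambda$, a step at which $f^i(T)$ is short and misses $U$ costs a factor at most $\exp(C|f^i(T)|^2)$. The number of other steps is bounded, and each of them is controlled by \eqref{doub}.

\begin{fact}[Yoccoz's lemma, \cite{FM}]\label{yoc}
Let $I$ be divided into consecutive intervals $I_1,\dots,I_k$, and let a $C^3$ diffeomorphism with negative Schwarzian derivative map $I_i$ onto $I_{i+1}$ for $i<k$. If $I_1$, $I_{k-1}$ and $I_k$ have length at least $\sigma|I|$, then $|I_i|$ is comparable to $|I|/\min(i,k+1-i)^2$, with constants depending only on $\sigma$.
\end{fact}

\section{Scaling near the Flat Interval}
\subsection{Partitions and Real Bounds}

We call $f^{-i}(G_n)$, $0\leq i<q_{n+1}$, the \emph{copies} of $G_n$. They are the \emph{long gaps} of the dynamical partition $\mathscr P_n$. Its \emph{short gaps} are $f^{-i}(G_{n+1})$, $0\leq i<q_n$, and they become long gaps of $\mathscr P_{n+1}$. The closures of the gaps of $\mathscr P_n$ cover $\Omega$.

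At \emph{level} $n$ we look inside $G_{n-1}$. Write $a=a_{n+1}$ and $g=f^{q_n}$. For $0\leq j\leq a$ let $y_j$ be the distance from $U$ to the hole $H_j=\ul{-q_{n-1}-jq_n}$. Then
\[
D_{n+1}=y_a<P_n<y_{a-1}<\dots<y_0=D_{n-1},\qquad g(0)=P_n,\qquad g(y_j)=y_{j-1}.
\]
For $1\leq j\leq a$ the interval $\Delta_j=[y_j,y_{j-1}]$ consists of $H_j$ followed by the gap $B_j=f^{-q_{n-1}-(j-1)q_n}(G_n)$. The point $\ul{q_n}$ lies in $B_a$.

The following bounds are essentially those of \cite{GJ}. We need them for all exponents and all rotation numbers, so we prove them in the Appendix.

\begin{prop}\label{real}
We have $P_n\leq e^{-cn}$, and
\[
|\ul{-q_n}|\gtrsim D_n,\qquad D_n^{\ell_{n-1}}\lesssim P_n^{\ell_n},\qquad|\Delta_1|\gtrsim D_{n-1}.
\]
\end{prop}

Put $\Phi_n=P_n/D_n^{\ell_{n-1}}$. By Proposition \ref{real},
\begin{equation}\label{phi}
\Phi_nP_n^{\ell_n-1}\gtrsim1.
\end{equation}

\begin{lemma}\label{copy}
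\begin{enumerate}
\item The iterates of $f$ which map one copy of $G_n$ to another have bounded distortion. Each copy is at most $C\alpha_n$ times as long as either of the two adjacent holes.
\item $y_{a-1}\asymp P_n\asymp|H_a|$. In particular $\alpha_n\asymp D_n/P_{n-1}$.
\item $|B_1|\asymp\alpha_nD_{n-1}$ and $\alpha_{n+1}^{\ell_n}\lesssim\alpha_n$.
\item On $(0,y_1]$ we have $Dg(x)\asymp\Phi_nx^{\ell_n-1}$. If $\ell_n>1$, then $Sg<0$ there.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A copy together with its two adjacent holes is mapped diffeomorphically onto $\ul{-q_n}\cup G_n\cup U$, with bounded overlap of the intermediate images. Enlarge $G_n$ on both sides by $|\ul{-q_n}|/2$, which is comparable to $D_n/\alpha_n$. The Koebe principle bounds the distortion on the preimage of the enlarged interval. Both claims follow.

(2) The point $\ul{q_n}$ lies in $B_a$, and both $B_a$ and $G_{n+1}$ are at most $C|H_a|$ long.

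(3) The map $f^{q_{n-1}-1}$ sends $f(G_{n-1})$, which lies in a copy of $G_{n-2}$, onto $(0,P_{n-1})$, and it sends $f(B_1)$ onto $G_n$. So $|f(B_1)|/|f(G_{n-1})|\asymp\alpha_n$. Since $B_1$ lies at the outer end of $G_{n-1}$, the first claim follows. The interval $f(G_{n+1})$ lies in a copy of $G_n$ adjacent to $f(H_a)$, and (1) gives the second claim.

(4) Write $g=F\circ f$ with $F=f^{q_n-1}$, and let $J=F^{-1}(G_{n-1})$. This copy contains $f((0,y_1))$ and $f(G_n)$. As $F$ maps $f(G_n)$ onto $(0,P_n)$,
\begin{equation}\label{DF}
DF\asymp\Phi_n\quad\text{on }\overline J.
\end{equation}
This gives the estimate of $Dg$.

We have $|H_1|\gtrsim|\Delta_1|\gtrsim D_{n-1}$, so every long gap loses a definite proportion of its length at the next level. Hence the maximal length $\epsilon_n$ of a gap of $\mathscr P_{n-1}$ tends to zero. By the chain rule, $SF\leq C\sum_{i<q_n-1}|f^i(J)|^2/|J|^2\leq C\epsilon_n/|J|^2$ on $J$. Also $Df(x)\lesssim|J|/x$ on $(0,y_1]$. So $Sg(x)\leq\Lambda-(c-C\epsilon_n)/x^2<0$ if $\ell_n>1$.
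\end{proof}

In logarithmic terms we have shown that
\begin{equation}\label{order}
u_n-C\leq d_n\leq u_{n+1},\qquad\text{and}\qquad u_{n+1}\leq d_n+C\ \text{ if }a_{n+2}=1.
\end{equation}
Moreover $\ell_{n-1}\log(1/\alpha_n)=d_n-u_{n-1}+O(1)$ and $T_n\leq\log(P_{n-2}/P_n)$. Summing from level $n_0$ on, and using $n\lesssim u_n$, we get
\begin{equation}\label{sums}
\prod_{m\leq n}\alpha_m\leq C^ne^{-cu_n},\qquad\sum_{m\leq n}T_m\lesssim u_n,\qquad\sum_{m\leq n}\log\frac1{\alpha_m}\lesssim u_{n+1}.
\end{equation}

\subsection{Large Partial Quotients}

By Lemma \ref{copy}, $g(x)-P_n\asymp\Phi_nx^{\ell_n}$ on $[0,y_1]$. Fix a large constant $C_0$, depending only on $\Lambda$, and let $j_0$ be the number of indices $1\leq j\leq a-1$ with $\Phi_ny_j^{\ell_n-1}\geq C_0$. Then
\begin{equation}\label{geom}
y_{j-1}\geq2y_j\qquad(1\leq j\leq j_0).
\end{equation}
Define the \emph{weight} of an index $j\in\{1,\dots,a\}$ by
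\[
w(j)=j\quad\text{if }j\leq j_0,\qquad w(j)=\min(j-j_0,\,a+1-j)\quad\text{if }j>j_0.
\]
Observe that $w(j)\leq j$ and that at most three indices have the same weight.

\begin{lemma}\label{neck}
Suppose that $\ell_n>1$.
\begin{enumerate}
\item $j_0\lesssim\log(2+T_n)$.
\item If $j>j_0$, then $y_{j-1}\asymp P_n$ and $|\Delta_j|\asymp P_n/w(j)^2$.
\item For every $j$, $|B_j|\geq\alpha_ne^{-C(1+T_n)}D_{n-1}/w(j)^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The numbers $z_j=\log(\Phi_ny_j^{\ell_n-1})$ satisfy $z_{j-1}\geq\ell_nz_j-C\geq\frac{\ell_n+1}2z_j$ for $1\leq j\leq j_0$, provided that $C_0$ is large. On the other hand $z_0-z_{j_0}\leq(\ell_n-1)T_n$.

(2) If $j_0=a-1$, this is Lemma \ref{copy}(2). Suppose that $j_0\leq a-2$. By \eqref{phi}, $P_n\leq y_{j_0+1}\lesssim P_n$, and therefore $y_{j_0}=g(y_{j_0+1})\lesssim P_n$. Consequently $Dg\lesssim1$ on $(0,\min(y_{j_0},y_1)]$.

We claim that $|\Delta_{j_0+1}|\gtrsim P_n$. For $j_0=0$ this is in Proposition \ref{real}. For $j_0\geq1$ it holds because $g(\Delta_{j_0+1})=\Delta_{j_0}$ has length at least $y_{j_0}$. The bound on $Dg$ now gives $|\Delta_{j_0+2}|\gtrsim P_n$, and we know that $|\Delta_a|\asymp P_n$. So Fact \ref{yoc} applies to $\Delta_a,\dots,\Delta_{j_0+1}$.

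(3) Since $g^{j-1}(B_j)=B_1$ and $|B_1|\asymp\alpha_nD_{n-1}$, it is enough to bound $Dg^{j-1}$ on $B_j$ from above.

Let $j_0+2\leq j\leq a-1$. The map $g^{j-j_0-2}$ has non-positive Schwarzian derivative and sends $\Delta_{j+1},\Delta_j,\Delta_{j-1}$ onto three intervals of length comparable to $P_n$. By the Koebe principle its derivative on $\Delta_j$ is at most $Cw(j)^2$. The steps from $\Delta_a$ and from $\Delta_{j_0+2}$ have bounded derivative. Thus, for all $j>j_0$, the passage from $B_j$ to $B_{j_0+1}$ has derivative at most $Cw(j)^2$.

For $x\in B_i$ with $2\leq i\leq j_0+1$ we have $x\asymp y_{i-1}$ by Lemma \ref{copy}(1), so $Dg(x)\lesssim g(x)/x\lesssim y_{i-2}/y_{i-1}$. These steps together contribute at most $C^{j_0}e^{T_n}\leq e^{C(1+T_n)}$.
\end{proof}

\subsection{The Derivative along the Critical Orbit}

Put $k_n=\log(\Phi_nP_{n-1})$. By the definitions,
\begin{equation}\label{rec}
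d_n=\frac{u_n}{\ell_n}+\frac{u_{n-1}}{\ell_{n-1}}+k_n.
\end{equation}
Relations between derivatives and scalings of this type go back to \cite{VT,GJ}. What matters here is that the term $k_n$ is positive, and that it has an upper bound which does not involve the size of the partial quotients.

\begin{prop}\label{key}
We have
\[
cn\leq k_n\leq Cn\log\left(2+\frac{u_{n-1}}n\right).
\]
If all partial quotients are at most $A$, then also $k_n\leq CAn$.
\end{prop}
\begin{proof}
Say that side $n-1$ is the left side of $U$; the other case is symmetric. Let $\xi_j$ be the right endpoint of $\ul{-j}$. The map $F=f^{q_n-1}$ sends $\ul{-q_n+1}$ onto $U$, and $\xi_{q_n-1}$ is an endpoint of the interval $J$ of \eqref{DF}. Since $|\ul{-q_n+1}|\asymp P_{n-1}^{\ell_{n-1}}$, the chain rule gives
\[
\log\Phi_n=\ell_{n-1}\log\frac1{P_{n-1}}+\sum_{j=1}^{q_n-1}\vartheta_j+O(1),\qquad\vartheta_j=\log\frac{Df(\xi_j)\,|\ul{-j}|}{|\ul{-j+1}|}.
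\]
Cut $\mathbb S^1\setminus U$ at its midpoint into the two sides. Define the \emph{logarithmic length} on each side by the measure $dx/x$, where $x$ is the distance from $U$. Consider a hole $\ul{-j}$ of logarithmic length $s_j$ on a side with exponent $\ell_\ast$, and put
\[
\psi_j=\log\frac{\ell_\ast(1-e^{-s_j})}{1-e^{-\ell_\ast s_j}}.
\]
This is zero if $\ell_\ast=1$, and comparable to $\min(1,s_j)$ otherwise.

On side $n$ the point $\xi_j$ is the outer endpoint of the hole, and the formula for $Df$ gives $\vartheta_j=\psi_j+O(|\ul{-j}|)$. On side $n-1$ it is the inner endpoint, and $\vartheta_j=\psi_j-(\ell_{n-1}-1)s_j+O(|\ul{-j}|)$. The errors are summable because the holes are disjoint.

The holes $\ul{-j}$, $1\leq j<q_n$, on side $n-1$ all lie beyond $\ul{q_{n-1}}$. Let $\mu_n\geq0$ be the logarithmic length of the part of that side which is beyond $\ul{q_{n-1}}$ and is not covered by them. Their logarithmic lengths add up to $\log(1/P_{n-1})-\mu_n$, up to a bounded error. Hence
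\begin{equation}\label{kn}
k_n=\sum_{j=1}^{q_n-1}\psi_j+(\ell_{n-1}-1)\mu_n+O_f(1).
\end{equation}
The last term also accounts for a hole containing the midpoint, if there is one.

Both main terms in \eqref{kn} are non-negative. About half of the holes $\ul{-q_m}$, $m<n$, lie on a side with exponent $\ell>1$, and by Proposition \ref{real} each of them with $m\geq n_0$ contributes at least $c$. This proves the lower bound.

For the upper bound, only sides with exponent greater than $1$ matter. Apart from a region which contributes $O_f(1)$, the relevant part of such a side is covered by the intervals $\Delta_i$ of the levels $m<n$ with $\ell_m>1$. The hole $H_i\subset\Delta_i$ does not contribute to $\mu_n$: either its index is less than $q_n$, or it is $\ul{-q_n}$, which lies between $U$ and $\ul{q_{n-1}}$. The gap $B_i$ has bounded logarithmic length by Lemma \ref{copy}(1). So $\Delta_i$ contributes at most $C\min(1,\log(y_{i-1}/y_i))$ to \eqref{kn}.

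Level $m$ therefore contributes at most $Ca_{m+1}$. By Lemma \ref{neck}(1) and (2), it also contributes at most $C\log(2+T_m)$. We conclude by \eqref{sums} and the concavity of the logarithm.
\end{proof}

In particular $\Phi_n\to\infty$, so $j_0=a-1$ when $\ell_n=1$. With \eqref{geom} and Lemma \ref{neck}(2), we obtain the following statement for all exponents.

\begin{cor}\label{weights}
For every $j$ we have $|\Delta_j|\lesssim D_{n-1}/w(j)^2$ and $|B_j|\lesssim\alpha_nD_{n-1}/w(j)^2$. There are two points of $\overline{G_{n-1}}$ such that each $\Delta_j$ lies within distance $CD_{n-1}/w(j)$ of one of them.
\end{cor}

The two points are the endpoint of $U$ and a point of an interval $\Delta_j$, $j>j_0$, of largest weight.

\subsection{Growth of the Scalings}

Let $N$ be an index with $\ell_N=\ell$. We call a rotation number \emph{sparse} if, for some such $N$, it satisfies $a_{N+2m}=1$ for all $m\geq1$. The remaining quotients $e_m=a_{N+2m-1}$ are its \emph{free digits}. For a sparse rotation number every level $n\geq N$ has $\ell_n>1$ or $a_{n+1}=1$. So the inequality of Lemma \ref{neck}(3) holds at all large levels, by Lemma \ref{copy}(3) in the second case.

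\begin{theo}\label{growth}
\begin{enumerate}
\item Let $\chi\geq0$. Then $u_n\geq cn^2$. For every $\beta<b$ there is $A$ such that $u_n\geq\beta u_{n-1}$ whenever $a_{n+1}\geq A$. If the rotation number is sparse, then $u_n=O_f(n^3b^{n/2})$.
\item Let $\chi<0$. Then $cn/|\chi|\leq u_n\leq Mn$, where $M$ depends only on $\Lambda$ and $\chi$. If all partial quotients are at most $A$, one can take $M=CA/|\chi|$.
\end{enumerate}
\end{theo}
\begin{proof}
From \eqref{order}, \eqref{rec} and Proposition \ref{key},
\[
u_{n+1}\geq d_n\geq(1+\chi)u_{n-1}+cn.
\]
This gives the lower bounds for $u_n$ in both cases.

Put $b_n=\ell_n/(\ell_{n-1}(\ell_n-1))=1+\chi/(1-1/\ell_n)$, with $b_n=\infty$ if $\ell_n=1$. When $\ell_n>1$, inserting $u_n\leq d_n+C$ in \eqref{rec} gives
\begin{equation}\label{up}
u_n-C\leq d_n\leq b_nu_{n-1}+Ck_n.
\end{equation}
If $\chi<0$, both exponents exceed $1$ and $b_n\leq1-|\chi|$. The upper bounds in (2) follow from \eqref{up} and Proposition \ref{key}.

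Let $\chi\geq0$ and let the rotation number be sparse. For $n\equiv N\pmod2$, \eqref{order} and \eqref{up} give $u_{n+1}\leq bu_{n-1}+Cn\log(2+u_{n-1}/n)$. So $u_n$ grows at most exponentially. The last term is then $O_f(n^2)$, and $u_n=O_f(n^3b^{n/2})$.

Finally let $a=a_{n+1}\geq2$. On $[P_n,y_1]$ we have $g(x)\geq c\Phi_nP_n^{\ell_n-1}x$. Since $k_n\to\infty$, this is at least $xP_n^{\ell_n-1}/P_{n-1}$. The map $g^{a-1}$ takes $y_{a-1}\geq P_n$ to $y_0\leq1$. Hence
\[
\log\frac1{P_{n-1}}\leq\left(\ell_n-1+\frac1{a-1}\right)\log\frac1{P_n}.
\]
The resulting lower bound for $u_n/u_{n-1}$ tends to $b_n$ as $a\to\infty$, and $b_n\geq b$ when $\chi\geq0$.
\end{proof}

\section{Two Dimension Estimates}\label{dim}

We shall use the lemmas of this section with $d=3$ in the parameter space and with $d=2$ in the phase space.

\begin{lemma}\label{upper}
Let each point $x$ of a set $E\subset\mathbb R$ be coded by an infinite sequence of symbols. Each symbol has a positive integer weight, and at most four symbols share a weight. Write $w_n$ for the weight of the $n$-th symbol of $x$, and $W_n=w_1\cdots w_n$. Let each finite word have at most two \emph{centers} in $\mathbb R$.

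Suppose that to each $x$ there corresponds a map in $\mathscr L$, with fixed exponents and fixed $\Lambda$, such that for all large $n$ we have $w_n\leq a_n$, and $x$ lies within distance
\begin{equation}\label{rad}
r_n=C^ne^{-cu_{n-1}}W_n^{-d}w_{n+1}^{1-d}
\end{equation}
of a center of its initial word of length $n$. Then
\[
\HD(E)\leq\frac1{1+(d-1)b}\ \text{ if }\chi\geq0,\qquad\HD(E)\leq\frac1d+Ce^{-c/|\chi|}\ \text{ if }\chi<0.
\]
\end{lemma}
\begin{proof}
For $\tau>1$, the sum of $W_n^{-\tau}$ over all words of length $n$ is at most $(4\zeta(\tau))^n$.

Let $\chi<0$. By Theorem \ref{growth}, $r_n\leq\epsilon^nW_n^{-d}$ with $\epsilon=Ce^{-c/|\chi|}$. So $E$ has zero $s$-dimensional measure as soon as $ds>1$ and $4\zeta(ds)\epsilon^s<1$. Since $\zeta(\tau)\leq\tau/(\tau-1)$, this proves the claim when $|\chi|$ is small. For other $\chi$ the claim is trivial once $C$ is enlarged.

Let $\chi\geq0$. Fix $0<\beta<\beta'<b$ and put $\gamma=1+(d-1)\beta$. We claim that for every $x$,
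\begin{equation}\label{often}
r_n\leq e^{-n^{3/2}}W_n^{-\gamma}\quad\text{for infinitely many }n.
\end{equation}
Because $u_n\geq cn^2$, the inequality holds for every large $n$ with $W_{n+1}\geq W_n^\beta$. So we may suppose that $W_{n+1}<W_n^\beta$ for all large $n$.

Put $z_n=(\log W_n)/u_{n-1}$, and let $A$ correspond to $\beta'$ in Theorem \ref{growth}. If $w_{n+1}\geq A$, then $z_{n+1}\leq(\beta/\beta')z_n$. If $w_{n+1}<A$, then \eqref{order} gives $z_{n+1}\leq(1+O(n^{-2}))z_n+O(n^{-2})$. Hence $z_n\to0$ if the first case occurs infinitely often. If it does not, then $\log W_n=O(n)$, and again $z_n\to0$. The factor $e^{-cu_{n-1}}$ in \eqref{rad} now gives \eqref{often}.

For $s>1/\gamma$ the series $\sum_ne^{-sn^{3/2}}(4\zeta(s\gamma))^n$ converges. By \eqref{often}, $E$ has zero $s$-dimensional measure. Let $\beta\to b$.
\end{proof}

For $b\geq1$ put $A_m=\lfloor\exp(m^4b^m)\rfloor$ and $Q_m=A_1\cdots A_m$. Then
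\begin{equation}\label{Q}
Q_{m+1}=Q_m^{b+o(1)},\qquad m^3b^m=o(\log Q_m).
\end{equation}

\begin{lemma}\label{lower}
Let compact intervals $I(e_1,\dots,e_m)$ be given, with $e_i$ in a finite alphabet $\mathscr A_i$. Suppose that along each infinite word they decrease to a point, and let $E$ be the set of these points. Suppose also that the intervals of any family of words, none of which extends another, cover no point more than twice.
\begin{enumerate}
\item Let $\#\mathscr A_m=A_m$. If $|I(e_1,\dots,e_m)|\geq Q_m^{-d-o(1)}$ along each infinite word, then $\HD(E)\geq1/(1+(d-1)b)$ and $\PD(E)\geq1/d$.
\item For every $\theta\in(0,1)$ there is $A$ with the following property. If $\mathscr A_m=\{1,\dots,A\}$, and along each infinite word $|I(e_1,\dots,e_m)|\geq\theta^m(e_1\cdots e_m)^{-d}$ for large $m$, then $\HD(E)>1/d$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Fix $\epsilon>0$ and put $r_m=Q_m^{-d-\epsilon}$. For some $m_0$, the infinite words whose intervals have length at least $r_m$ for all $m\geq m_0$ form a set of positive uniform product measure. Restrict the measure to this set and let $\mu$ be its image on $E$.

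Let $B$ be an interval of length $r\in[r_{m+1},r_m]$. It meets $O(1)$ of the retained intervals of generation $m$, and $O(r/r_{m+1})$ of those of generation $m+1$. So for $0<s<1$,
\[
\mu(B)\lesssim\min\left(Q_m^{-1},\,rQ_{m+1}^{d-1+\epsilon}\right)\leq r^s\,Q_m^{s-1}Q_{m+1}^{s(d-1+\epsilon)}.
\]
By \eqref{Q}, this is at most $r^s$ for large $m$ if $s<1/(1+(d-1+\epsilon)b)$. The mass distribution principle gives the first claim. Taking $r=r_m$ shows that the upper local dimension of $\mu$ is everywhere at least $1/(d+\epsilon)$, which gives the second.

(2) Choose $A$ with $\sum_{e\leq A}(\theta e^{-d})^{1/d}>1$, and then $s>1/d$ with $\sum_{e\leq A}(\theta e^{-d})^s=1$. Use these terms as the weights of a Bernoulli measure, and restrict it as before. Given a small $r$, stop each word at the first $m$ with $\theta^m(e_1\cdots e_m)^{-d}\leq r$. A retained stopped word has mass at most $r^s$, and its interval has length at least $\theta A^{-d}r$. So an interval of length $r$ has mass $O(r^s)$.
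\end{proof}

\section{Proof of Theorem \ref{par}}

Fix $t\in\K$ and use the previous notation for $f=f_t$. The sensitivity to the parameter is measured by
\[
Z_n=\sum_{i=0}^{q_n-1}\frac1{|f^{-i}(G_{n-1})|}.
\]
By Lemma \ref{copy}(1), every interval $I\subset G_{n-1}$ satisfies
\begin{equation}\label{tower}
\sum_{i=0}^{q_n-1}\frac1{|f^{-i}(I)|}\asymp\frac1{\sigma(I)},\qquad\text{where }\sigma(I)=\frac{|I|}{D_{n-1}Z_n}.
\end{equation}

\begin{lemma}\label{drift}
Let $I$ be $[0,P_n]$ or one of the $\Delta_j$. Move the parameter by $\delta$ in the direction in which $\rho$ approaches $p_n/q_n$. If $\delta\geq C\sigma(I)$, the rotation number reaches or passes $p_n/q_n$. If $\delta\leq c\sigma(I)$, it does not pass $p_n/q_n$.
\end{lemma}
\begin{proof}
By symmetry, let side $n$ be the right side. Then $\rho(t)>p_n/q_n$ and the new parameter is $t'=t-\delta$. We work with lifts and suppress integer translations.

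Let $\xi$ be the left endpoint of $I$. For $1\leq i\leq q_n$ the point $f^i(\xi)$ is the right endpoint of $I_i=f^{i-q_n}(I)$. Put $\xi_i=f_{t'}^i(\xi)$ and $z_i=f^{q_n-i}(\xi_i)$. The sequence $z_i$ is non-increasing and starts at the right endpoint of $I$. We have $f(\xi_{i-1})-\xi_i\asymp\delta$. So, as long as $\xi_i\in I_i$, bounded distortion gives
\[
z_{i-1}-z_i\asymp\delta\,|I|/|I_i|.
\]
If $\delta\leq c\sigma(I)$, then \eqref{tower} and induction show that $\xi_i\in I_i$ for all $i$ and that $z_i$ stays in the right half of $I$. Hence $f_{t'}^{q_n}(\xi)>\xi$ and $\rho(t')\geq p_n/q_n$.

If $\delta\geq C\sigma(I)$, then by \eqref{tower} some $\xi_i$ lies to the left of $I_i$. By monotonicity the same holds for all later $i$. Hence $f_{t'}^{q_n}(\xi)\leq\xi$ and $\rho(t')\leq p_n/q_n$.
\end{proof}

\begin{lemma}\label{Z}
Put $W_n=a_1\cdots a_n$. Then $Z_n\geq C^{-n}e^{cu_{n-1}}W_n^3$. If the rotation number is sparse, then $Z_n\leq e^{Cu_n}W_n^3$.
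\end{lemma}
\begin{proof}
The first $q_{n-1}$ copies of $G_n$ are preimages of $G_n\subset G_{n-2}$. The others are the intervals $f^{-i}(B_j)$ with $0\leq i<q_n$. By \eqref{tower},
\[
Z_{n+1}\asymp Z_{n-1}\frac{D_{n-2}}{D_n}+Z_n\sum_{j=1}^{a_{n+1}}\frac{D_{n-1}}{|B_j|}.
\]
At most three indices share a weight, so $\sum_jw(j)^2\asymp a_{n+1}^3$. Corollary \ref{weights} now gives $Z_{n+1}\gtrsim a_{n+1}^3Z_n/\alpha_n$.

In the sparse case we use Lemma \ref{neck}(3), together with $Z_{n-1}\lesssim Z_n$ and $D_{n-2}/D_n\asymp e^{T_{n-1}}/\alpha_n$. This gives $Z_{n+1}\leq e^{C(1+T_{n-1}+T_n)}a_{n+1}^3Z_n/\alpha_n$. Both claims follow from \eqref{sums}.
\end{proof}

Some index $j$ has $w(j)\geq a_{n+1}/3$. Applying Lemma \ref{drift} to this $\Delta_j$, we obtain the main estimate
\begin{equation}\label{main}
\dist\left(t,\rho^{-1}(p_n/q_n)\right)\leq C^ne^{-cu_{n-1}}W_n^{-3}a_{n+1}^{-2}.
\end{equation}
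Since $Z_n\geq1/D_{n-1}\to\infty$, Lemma \ref{drift} also shows that steps accumulate at $t$ from both sides. So each irrational value of $\rho$ is taken only once, and lies in the interior of the range of $\rho$.

\paragraph{The upper bounds.}
We may assume that the integer part of $\rho$ is fixed. Code $t\in\K$ by its partial quotients, with $w_n=a_n$. Let the centers of $(a_1,\dots,a_n)$ be the endpoints of the step of $p_n/q_n$. By \eqref{main}, Lemma \ref{upper} applies with $d=3$ and gives both upper bounds for $\HD(\K)$.

For the packing dimension, let $\chi\geq0$. Then $\K$ is a countable union of sets $E$ on which, for some $n_1$, the first $n_1$ quotients are fixed and the distance in \eqref{main} is at most $e^{-n^{3/2}}W_n^{-1}W_{n+1}^{-2}$ for all $n\geq n_1$.

Let $\delta$ be small and put $n_\delta=\lceil(\log1/\delta)^{2/3}\rceil$. For $t\in E$ take the largest $n\leq n_\delta$ with $W_n\leq\delta^{-1/3}$. Whether $n=n_\delta$ or $n<n_\delta$, the point $t$ lies within $\delta^{2/3}/W_n$ of a center of $(a_1,\dots,a_n)$. So the number of intervals of length $\delta$ needed to cover $E$ is at most
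\[
C\delta^{-1/3}\sum_{n\leq n_\delta}\ \sum_{W_n\leq\delta^{-1/3}}\frac1{W_n}\leq C\delta^{-1/3}\,n_\delta\left(1+\log\frac1\delta\right)^{n_\delta}=\delta^{-1/3-o(1)}.
\]
Thus $E$ has upper box dimension at most $1/3$, and $\PD(\K)\leq1/3$.

\paragraph{The lower bounds.}
Fix $a_1,\dots,a_N$, with $\ell_N=\ell$, such that the closure of the set of numbers with these first quotients lies in the interior of the range of $\rho$. Continue them by sparse sequences.

For free digits $e_1,\dots,e_m$ put $n=N+2m-1$. Let $I(e_1,\dots,e_m)$ be the set of $t$ for which $\rho(t)$ lies in the closed interval between $p_n/q_n$ and $p_{n+1}/q_{n+1}$. These intervals satisfy the general assumptions of Lemma \ref{lower}.

Take an infinite word, and apply Lemma \ref{drift} at its parameter $t\in\K$ with $I=[0,P_n]$. By Lemma \ref{Z} and \eqref{sums}, for large $m$,
\[
|I(e_1,\dots,e_m)|\geq\frac{ce^{-T_n}}{Z_n}\geq e^{-Cu_n}(e_1\cdots e_m)^{-3}.
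\]
If $\chi\geq0$, take $\mathscr A_m=\{1,\dots,A_m\}$. By Theorem \ref{growth} and \eqref{Q}, the right-hand side is at least $Q_m^{-3-o(1)}$. Lemma \ref{lower}(1) gives $\HD(\K)\geq1/(1+2b)$ and $\PD(\K)\geq1/3$.

If $\chi<0$, then $e^{-Cu_n}\geq\theta^m$ for large $m$, where $\theta$ depends only on $\Lambda$ and $\chi$. Lemma \ref{lower}(2) gives $\HD(\K)>1/3$. \qed

\section{Proof of Theorem \ref{pha}}

\paragraph{The upper bounds.}
It suffices to treat the part of $\Omega$ in one closed gap of $\mathscr P_{n_0}$. Let the $(n+1)$-st symbol of $x$ record which gap of $\mathscr P_n$ contains $x$, given the gap of $\mathscr P_{n-1}$ that does. If the latter is long and $x$ lies in the closed preimage of $B_j$, the symbol has weight $w(j)$. In all other cases, and at the first levels, we use one further symbol of weight $1$.

By Lemma \ref{copy} and Corollary \ref{weights}, passing from a long gap to the preimage of $B_j$ multiplies the length by at most $C\alpha_n/w(j)^2$. Passing to the short gap, which is not subdivided at the next level, multiplies it by at most
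\[
CD_{n+1}/D_{n-1}\lesssim\alpha_{n+1}\lesssim(\alpha_n\alpha_{n+1})^c.
\]
By \eqref{sums}, the gap of $\mathscr P_{n-1}$ which contains $x$ therefore has length at most
\begin{equation}\label{gap}
C^ne^{-cu_{n-1}}W_n^{-2}.
\end{equation}
As centers of a long gap take the preimages of the two points of Corollary \ref{weights}. For a short gap take any of its points. Then Lemma \ref{upper} applies with $d=2$ and gives the two general upper bounds.

The partition $\mathscr P_{n-1}$ has at most $2q_n$ gaps. If $\chi\geq0$, their lengths are at most $e^{-cn^2}$ by \eqref{gap}. So $\HD(\Omega)=0$ when $\liminf n^{-2}\log q_n=0$.

If $\chi<0$ and all $a_n\leq A$, there are at most $2(A+1)^n$ gaps, each of length at most $(Ce^{-c/|\chi|})^n$. This gives $\HD(\Omega)\leq CA|\chi|$ for small $|\chi|$. For other $\chi$ that bound is trivial.

\paragraph{The lower bounds.}
Let the rotation number be sparse. Start from a long gap of a high level and keep, at each level, only the long gaps inside those already kept. At a level with a free digit this is a choice of an index $j$, and at the following level there is only one possibility. Suppose that we have chosen $j_1,\dots,j_m$ and reached level $n=2m+O_f(1)$. By Lemma \ref{neck}(3), \eqref{sums} and $w(j)\leq j$, the resulting gap has length at least
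\[
e^{-Cu_{n+1}}(j_1\cdots j_m)^{-2}
\]
for large $m$. The limit set of these gaps lies in $\Omega$.

If $\chi\geq0$, let the free digits be $A_1,A_2,\dots$. Omitting finitely many of them does not affect \eqref{Q} or the proof of Lemma \ref{lower}(1). By Theorem \ref{growth}, that lemma gives $\HD(\Omega)\geq1/(1+b)$.

If $\chi<0$, then $e^{-Cu_{n+1}}\geq\theta^m$ with $\theta$ depending only on $\Lambda$ and $\chi$. Let all free digits equal the number $A$ of Lemma \ref{lower}(2). Then $\HD(\Omega)>1/2$. In both cases $a_1,\dots,a_N$ are arbitrary, so these rotation numbers are dense.

Finally let $\chi<0$ and let the rotation number be any irrational number. Inside a long gap of $\mathscr P_{n-1}$ select two long gaps of $\mathscr P_{n+1}$. One is the short gap of $\mathscr P_n$. The other is obtained by choosing $j=1$ twice. By Lemma \ref{copy}, their relative lengths are comparable to $e^{-T_n}\alpha_{n+1}$ and $\alpha_n\alpha_{n+1}$.

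After $m$ repetitions we have $2^m$ disjoint gaps. By \eqref{sums} and Theorem \ref{growth}, each has length at least $e^{-CMm}$. Give them equal masses. An interval of length $e^{-CMm}$ then has mass at most $3\cdot2^{-m}$, so $\HD(\Omega)\geq c/M>0$. If all $a_n\leq A$, this is at least $c|\chi|/A$. \qed

\section{Applications: Cherry Flows and the Arnold Family}\label{appl}
\subsection{Cherry Flows}

A \emph{Cherry field} is a $C^\infty$ vector field $X$ on the torus with no closed orbits whose only zeros are a hyperbolic saddle and a hyperbolic sink. It has a closed transversal. The return map to this transversal extends to a continuous circle map $f$, with a flat interval formed by points which do not return; see \cite{MSMM}. A \emph{twist family} $(X_t)$, $|t|<t_0$, is obtained by changing $X$ in a thin annulus along the transversal so that the return map becomes $f+t$.

A \emph{quasi-minimal set} is the closure of a recurrent orbit which is neither a zero nor periodic. The field $X_t$ has one exactly when $\rho(f+t)$ is irrational.

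\begin{lemma}
If $\ell=|\lambda_2|/\lambda_1>1$, then $f\in\mathscr L$, with both exponents equal to $\ell$.
\end{lemma}
\begin{proof}
Near the saddle, $X$ is orbitally equivalent, with any prescribed finite smoothness, to
\[
\dot x=x,\qquad\dot y=-y\left(\ell+R(x^py^q)\right);
\]
see \cite[Chapter 5]{Ro}. Here $R=0$ if $\ell$ is irrational. Otherwise $\ell=p/q$ in lowest terms, so that $p\geq2$, and $R$ is a polynomial with $R(0)=0$.

Write the passage from $\{y=1\}$ to $\{x=1\}$ as $x\mapsto\varphi(x)^\ell$. If $R=0$, then $\varphi(x)=x$. Otherwise $z=x^py^q$ solves $\dot z=-qzR(z)$ during the time $\log(1/x)$. Hence $\varphi(x)=x(1+O(x^p|\log x|))$, and the remainder keeps this order when $x\,d/dx$ is applied to it repeatedly. So $\varphi$ is $C^2$ up to $0$, and $S\varphi=O(|\log x|)$. Near either end of $U$, the map $f$ is $\varphi^\ell$ composed on both sides with $C^3$ diffeomorphisms. Both conditions of Section \ref{class} follow.
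\end{proof}

\subsection{Proof of Theorem \ref{cherry}}

Here $b=1/(\ell-1)$, so $1/(1+2b)=(\ell-1)/(\ell+1)$ and $1/(1+b)=1-1/\ell$. The statements about parameters follow from Theorem \ref{par}. Away from the saddle, a quasi-minimal set is a countable union of smooth images of products of pieces of $\Omega$ with intervals, and it contains a diffeomorphic copy of $\Omega\times[0,1]$. Its dimension is therefore $1+\HD(\Omega)$. The range of $\rho$ contains an interval, so Theorem \ref{pha} gives the remaining statements. \qed

\subsection{Proof of Theorem \ref{arnold}}

Let $F(x)=x+\frac\kappa{2\pi}\sin2\pi x$ and $F_+(x)=\sup_{y\leq x}F(y)$. The right endpoint of the rotation interval of $F+t$ is the rotation number of $F_+ +t$; see \cite{Boyl}.

The map $F_+$ has one flat interval. It begins at the non-degenerate local maximum $x_0$ of $F$. Because $F(x_0+1)>F(x_0)$, it ends strictly between the next local minimum and $x_0+1$, at a point where $DF>0$. So $F_+\in\mathscr L$, with $\ell=2$, $\ell'=1$ and $b=2$. Theorem \ref{par} gives the dimensions $1/5$ and $1/3$. The left endpoint is treated in the same way, and both dimensions are stable under finite unions. \qed

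\medskip
The same proof applies to $F+t$ for every $C^3$ circle map $F$ of degree one with exactly two critical points, both non-degenerate.

\appendix
\section{Appendix}

We prove Proposition \ref{real}, following the method of \cite{GJ}. For the rigid rotation by $\rho(f)$, let $\delta_n$ be the distance between a point and its $q_n$-th iterate. All claims about the order of points and the overlap of intervals can be read off from this rotation.

\paragraph{Step 1: $|(\ul{q_n},\ul{3q_n})|\gtrsim P_n$.}
Among the arcs $[\ul i,\ul{i+q_n}]$, $1\leq i\leq q_{n+1}$, let the one with index $i$ be the shortest. For the rotation these arcs have length $\delta_n$, have disjoint interiors, and leave gaps of length $\delta_{n+1}$. So each of the two neighbouring intervals $[\ul{i-2q_n},\ul i]$ and $[\ul{i+q_n},\ul{i+3q_n}]$ contains an arc of the family. Here a hole at the end of an interval is included in it.

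The cross-ratio of these three intervals is thus at least $1/4$. They are the images under $f^{i-1}$ of the corresponding intervals with index $1$, and the middle interval avoids $U$ on the way. By the cross-ratio inequality, $|(\ul{q_n+1},\ul{3q_n+1})|\gtrsim|(\ul1,\ul{q_n+1})|$. Now use \eqref{doub}.

Since $3\delta_n<\delta_{n-4}$, it follows that $P_{n-4}\geq(1+c)P_n$. Hence $P_n\leq e^{-cn}$.

\paragraph{Step 2: a transfer inequality.}
Let $0\leq x<x'\leq D_{n-1}$ be points on side $n$, and put $\omega=1-g(x)/g(x')$. Consider three consecutive intervals: the hole $\ul{-q_n+1}$, the arc from this hole to $f(x)$, and $f([x,x'])$. The map $f^{q_n-1}$ sends them onto $U$, $[0,g(x)]$ and $[g(x),g(x')]$, whose cross-ratio is at least $c\omega$. So both factors of the initial cross-ratio are at least $c\omega$. With \eqref{doub}, this gives
\begin{equation}\label{tr}
1-\alpha_n\gtrsim\omega,\qquad|f([x,x'])|\gtrsim\omega\left(|f(G_n)|+|f([0,x])|\right).
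\end{equation}

\paragraph{Step 3: $1-\alpha_n\gtrsim1$.}
Take $x=0$ and $x'=D_{n-1}$. Then $[g(x),g(x')]=[\ul{q_n},\ul{q_n-q_{n-1}}]$. This interval contains $\ul{-q_{n-1}}$, so $1-\alpha_n\gtrsim1-\alpha_{n-1}$. If $a_{n+1}\geq2$, it also contains $(\ul{q_n},\ul{3q_n})$, and Step 1 gives $1-\alpha_n\gtrsim1$.

The claim is thus proved unless $a_{n-2},\dots,a_{n+1}$ all equal $1$. In that case $q_n-q_{n-1}=q_{n-2}$ and $q_{n-2}-q_{n-3}=q_{n-4}$. Hence
\[
1-\alpha_n\gtrsim\max\left(1-\frac{P_n}{P_{n-2}},\,1-\frac{P_{n-2}}{P_{n-4}}\right)\gtrsim1
\]
by Step 1. This proves that $|\ul{-q_n}|\gtrsim D_n$.

\paragraph{Step 4: the remaining bounds.}
For $x=y_1$ and $x'=y_0$ the interval $[g(x),g(x')]$ contains $\ul{-q_{n-1}}$. So $\omega\gtrsim1$, and \eqref{tr} gives $|\Delta_1|\gtrsim D_{n-1}$.

To prove $D_n^{\ell_{n-1}}\lesssim P_n^{\ell_n}$, it is enough by \eqref{tr} to find $x'\leq2P_n$ such that $\omega\gtrsim1$ for $x=0$.
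\begin{itemize}
\item If $g(P_n)\geq2P_n$, take $x'=P_n$.
\item If $a_{n+1}=1$, take $x'=P_n$ again. Then $[P_n,g(P_n)]$ contains $\ul{-q_{n-1}}$.
\item Otherwise take $x'=g(P_n)$, which is less than both $2P_n$ and $D_{n-1}$, and use Step 1. \qed
\end{itemize}

\end{document}
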